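\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}{\mathcal{V}_\eps}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE The fractional Vlasov-Fokker-Planck diffusion limit:\\[8pt]
a short proof without coercivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.} This paper gives a short proof of the theorem of
Aceves-S\'anchez and Cesbron on the macroscopic limit of the fractional
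Vlasov-Fokker-Planck equation with an external force, for all $1\le\alpha\le2$
and in the same weighted space. We prove one elementary inequality for smooth
test functions. By duality it produces the solution together with a uniform
bound, and a single passage to the limit then gives both the velocity profile
and the advection fractional-diffusion equation. The nonlocal Poincar\'e
inequality and the micro-macro decomposition are not needed, and the initial
datum need not be nonnegative or integrable.

\tableofcontents

\section{Introduction}

\subsection{The Vlasov-L\'evy-Fokker-Planck equation}

We consider the limit $\eps\to0$ in the rescaled Vlasov-L\'evy-Fokker-Planck
equation
\begin{equation}\label{eq:kin}
\begin{aligned}
\eps^{\alpha-1}\pa_t f_\eps+v\cdot\na_x f_\eps+\eps^{\alpha-2}E(t,x)\cdot\na_v f_\eps
 &=\frac1\eps\Big(\na_v\cdot(vf_\eps)-(-\Delta_v)^{\alpha/2}f_\eps\Big),\\
f_\eps(0,x,v)&=f^{in}(x,v),
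\end{aligned}
\end{equation}
posed in $Q_T=[0,T)\times\R^d\times\R^d$. Throughout, $d\ge1$, $0<T<\infty$,
$1\le\alpha\le2$, $0<\eps\le1$ and $E\in W^{1,\infty}([0,T)\times\R^d)^d$. The
unknown is the phase-space density of particles subject to friction, to the
force $E$ and to an $\alpha$-stable noise, and $\eps$ is the Knudsen number.

For $E=0$ the limit was found by Cesbron, Mellet and Trivisa \cite{CMT}, who
introduced the test functions $\phi(t,x+\eps v)$. Still without a field, bounded
domains are treated in \cite{Ce} and convergence rates in \cite{CaMiTa}. The
limit with a field is due to Aceves-S\'anchez and Cesbron \cite{AC}; see
\cite{AS,AM} for related models of Boltzmann type. When $\alpha=2$ much more is
known, even for self-consistent fields \cite{PS,Bl}. There are also pathwise
small-mass limits for the underlying Langevin equation \cite{Al,ZW}. They concern
the position of the particle, whereas the theorem of \cite{AC} concerns the joint
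density of position and velocity in a weighted $L^2$ space.

The proof in \cite{AC} is built on the coercivity of the collision operator,
that is, on a nonlocal Poincar\'e inequality of Gentil and Imbert \cite{GI}. Our
purpose is to show that the theorem can be reached more directly without it.

\subsection{Preliminaries on the fractional Fokker-Planck operator}

We write $\Lambda=(-\Delta)^{\alpha/2}$ for the Fourier multiplier with symbol
$|\xi|^\alpha$, and $G$ for the probability density on $\R^d$ with Fourier
transform $\widehat G(\xi)=e^{-|\xi|^\alpha/\alpha}$. It is smooth, bounded and
positive. For $a\in\R^d$ we set
\[
K_a\theta=(a-v)\cdot\na_v\theta-\Lambda_v\theta ,
\]
which is the adjoint of the Fokker-Planck operator with constant force $a$. For
real $\theta\in C_c^\infty(\R^d)$ we have
\begin{equation}\label{eq:square}
K_a(\theta^2)-2\theta K_a\theta=
\begin{cases}
\displaystyle c_{d,\alpha}\int\frac{(\theta(v)-\theta(w))^2}{|v-w|^{d+\alpha}}\dd w\ \ge0
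 &\text{if }\alpha<2,\\[10pt]
2|\na\theta|^2&\text{if }\alpha=2.
\end{cases}
\end{equation}
The first line, familiar from \cite{CC}, follows at once from the formula
$\Lambda\theta(v)=c_{d,\alpha}\,\mathrm{P.V.}\int(\theta(v)-\theta(w))|v-w|^{-d-\alpha}\dd w$,
where $c_{d,\alpha}>0$.

Apart from textbook analysis, we quote only the classical tail behaviour of
stable laws \cite[Theorem 2.1]{BG}. For $\alpha<2$ and in every dimension $k$,
the continuous positive radial density $p_k(|v|)$ on $\R^k$ with Fourier
transform $e^{-|\xi|^\alpha/\alpha}$ is such that $r^{k+\alpha}p_k(r)$ has a
finite positive limit as $r\to\infty$. Thus $p_k(r)$ is comparable to
$(1+r)^{-k-\alpha}$.

The next two facts are standard (for the second, compare \cite[Lemma 5]{BJ}), and
we include their proofs.

\begin{lemma}\label{lem:G}
\emph{(i)} Let $g\in L^1(\R^d)$ and $a\in\R^d$. Then $\int gK_a\theta\dd v=0$ for
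all $\theta\in C_c^\infty(\R^d)$ if and only if $g=\big(\int g\big)\,G(\cdot-a)$.

\emph{(ii)} If $\alpha<2$, then $(1+|v|)\,|\na G(v)|\le C\,G(v)$ on $\R^d$.
\end{lemma}

\begin{proof}
(i) By translation we may take $a=0$. Since $K_0$ is continuous from the Schwartz
space $\mathcal S$ to $L^\infty$, the condition extends to $\theta\in\mathcal S$.
It is therefore equivalent to
$\xi\cdot\na\widehat g+|\xi|^\alpha\widehat g=0$ in the sense of distributions.
The function $\widehat G$ solves this equation. Conversely, if $\widehat g$ solves
it, then $\widehat g/\widehat G$ is continuous on $\R^d$ and has zero radial
derivative away from the origin. Hence it is identically equal to $\widehat g(0)$.

(ii) The density in dimension $d$ is a marginal of the one in dimension $d+2$, so
\[
p_d(r)=\int_{\R^2}p_{d+2}\big(\sqrt{r^2+|z|^2}\big)\dd z
      =2\pi\int_r^\infty s\,p_{d+2}(s)\dd s .
\]
Therefore
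$(1+r)|p_d'(r)|=2\pi r(1+r)p_{d+2}(r)\le C(1+r)^{-d-\alpha}\le Cp_d(r)$.
\end{proof}

\subsection{Main result}

Put $a_\eps=\eps^{\alpha-1}E$. After division by $\eps^{\alpha-1}$, equation
\eqref{eq:kin} acts on test functions through the operator
\[
P_\eps=D_\eps+\eps^{-\alpha}K_{a_\eps},
\qquad\text{where}\quad D_\eps=\pa_t+\eps^{1-\alpha}v\cdot\na_x .
\]
The limit problem will be
\begin{equation}\label{eq:macro}
\pa_t\rho+\na_x\cdot(E\rho)+(-\Delta_x)^{\alpha/2}\rho=0,
\qquad \rho(0,\cdot)=\rho^{in}:=\int f^{in}\dd v,
\end{equation}
and the corresponding operator is $P_0=\pa_t+E\cdot\na_x-\Lambda_x$. We use the
same weak formulations as \cite{AC}.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:kin} is a function $f_\eps\in L^2(Q_T)$ such that
\begin{equation}\label{eq:weak}
\iiint_{Q_T}f_\eps\,P_\eps\psi\dd t\dd x\dd v+\iint f^{in}\,\psi(0,x,v)\dd x\dd v=0
\end{equation}
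for all $\psi\in C_c^\infty(Q_T)$. A distributional solution of \eqref{eq:macro}
is a function $\rho\in L^2((0,T)\times\R^d)$ such that
$\iint\rho\,P_0\phi\dd t\dd x+\int\rho^{in}\phi(0,x)\dd x=0$ for all
$\phi\in C_c^\infty([0,T)\times\R^d)$.
\end{definition}

We work in the real Hilbert spaces
\[
H=L^2\big(\R^{2d},G(v)\dd x\dd v\big),\qquad
H'=L^2_{G^{-1}}=L^2\big(\R^{2d},G(v)^{-1}\dd x\dd v\big),
\]
which are dual to each other for the pairing $\iint f\psi\dd x\dd v$. Thus
$L^\infty(0,T;H')$ is the dual of the separable space $L^1(0,T;H)$. Since $G$ is
bounded, $H'\subset L^2(\R^{2d})\subset H$. By Cauchy-Schwarz,
$\big\|\int|f|\dd v\big\|_{L^2(\R^d)}\le\|f\|_{H'}$.

\begin{theorem}\label{thm:main}
Let $1\le\alpha\le2$, $E\in W^{1,\infty}([0,T)\times\R^d)^d$ and
$f^{in}\in L^2_{G^{-1}}$. Then \eqref{eq:kin} has a unique weak solution $f_\eps$,
and \eqref{eq:macro} has a unique distributional solution $\rho$. As $\eps\to0$,
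\[
f_\eps\rightharpoonup\rho(t,x)\,G\big(v-a_0(t,x)\big)
\quad\text{weak-$*$ in }L^\infty\big(0,T;L^2_{G^{-1}}\big),
\]
where $a_0=\lim_{\eps\to0}a_\eps$, that is, $a_0=0$ if $1<\alpha\le2$ and $a_0=E$
if $\alpha=1$.
\end{theorem}

This is \cite[Theorem 1.2]{AC}, with both critical cases, and without the
assumption $f^{in}\in L^1_+$.

Section~\ref{sec:unique} contains a routine uniqueness argument, which serves for
both equations. In Section~\ref{sec:apriori} we bound a test function $\psi$ by
$P_\eps\psi$, uniformly in $\eps$. For $\alpha<2$ this uses only the sign in
\eqref{eq:square}. The Hahn-Banach theorem then gives three things at once: the
solution exists, it is bounded in the weighted space, and it may be tested
against $\phi(t,x+\eps v)$, which is not compactly supported. In particular, no
entropy computation has to be justified for a weak solution. In
Section~\ref{sec:proof} we insert
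\[
\phi(t,x+\eps v)+\eps^\alpha\theta(t,x,v)
\]
in \eqref{eq:weak} and let $\eps\to0$. The first term yields the equation for
$\rho$, and the second yields the velocity profile. In this way we dispense with
the following parts of \cite{AC}: the separate existence theory, the Poincar\'e
inequality, the micro-macro decomposition with its remainder estimate, the
splitting into small and large velocities, and the separate treatment of
$\alpha=1$.

The individual devices are known. The test function $\phi(t,x+\eps v)$ comes from
\cite{CMT}. The weight $G(v-a_\eps)$ and the bound on its derivatives come from
\cite{AC}, following \cite{AS}. The use of Young's inequality for $\alpha=2$ is
classical, see \cite{PS,Bl}. Deducing existence from an inequality for test
functions is the method of J.-L.~Lions \cite{Li}, applied without weights and at
fixed $\eps$ in \cite{De,AC}. Adding a small term to a test function is the
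perturbed test function idea \cite{Ku,Ev}. Our contribution is to run the duality
argument uniformly in $\eps$, on a test space containing the functions of
\cite{CMT}, and to observe that nothing more is needed.

\section{Uniqueness of solutions}\label{sec:unique}

We shall twice integrate a balance law over the whole space, in the following way.

\begin{remark}\label{rem:flux}
Suppose that $0\le n\in L^1((0,T)\times\R^m)$ and $|j(t,z)|\le C(1+|z|)\,n(t,z)$.
Let $\chi_R(z)=\chi(z/R)$, where $\chi\in C_c^\infty(\R^m;[0,1])$ equals $1$ on the
unit ball. Then $\iint|j\cdot\na\chi_R|\le C\iint_{|z|\ge R}n\to0$ as
$R\to\infty$. So a term $\na\cdot j$ disappears when we multiply by $\chi_R$,
integrate, and let $R\to\infty$.
\end{remark}

\begin{prop}\label{prop:unique}
Each of the problems \eqref{eq:kin} and \eqref{eq:macro} has at most one solution
in the sense of Definition~\ref{def:weak}.
\end{prop}

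\begin{proof}
We use Friedrichs' commutator argument, as in \cite{DL}. In both cases the
difference $u\in L^2((0,T)\times\R^m)$ of two solutions is a weak solution of
\[
\pa_tu+\na\cdot(bu)+Au=0,\qquad u(0)=0,
\]
with $b$ globally Lipschitz. Indeed, either $m=2d$,
$b=(\eps^{1-\alpha}v,\eps^{-\alpha}(a_\eps-v))$ and $A=\Lambda_v$, or $m=d$, $b=E$
and $A=\Lambda_x$. Let $\eta_\delta$ be a standard mollifier on $\R^m$. Then
$u_\delta=\eta_\delta*u$ is absolutely continuous in $t$, vanishes at $t=0$, and
solves the same equation with right-hand side
\begin{align*}
r_\delta&=\na\cdot(bu_\delta)-\eta_\delta*\na\cdot(bu)\\
&=(\na\cdot b)\,u_\delta+\int\big(b(t,z)-b(t,z')\big)\cdot\na\eta_\delta(z-z')\,u(t,z')\dd z' .
\end{align*}
By the second expression, the linear maps $u\mapsto r_\delta$ are bounded on $L^2$
uniformly in $\delta$. By the first, $r_\delta\to0$ in $L^2$ when
$u\in C_c^\infty$. Hence $r_\delta\to0$ in $L^2$ for every $u\in L^2$. Now
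\[
\pa_t(u_\delta^2)+\na\cdot(b\,u_\delta^2)
=2u_\delta r_\delta-(\na\cdot b)\,u_\delta^2-2u_\delta Au_\delta ,
\]
and $\int u_\delta Au_\delta\dd z\ge0$ by Plancherel's theorem. By
Remark~\ref{rem:flux},
\[
\|u_\delta(t)\|_{L^2}^2\le\int_0^t\big(C\|u_\delta\|_{L^2}^2+\|r_\delta\|_{L^2}^2\big)\dd s .
\]
We apply Gronwall's lemma and let $\delta\to0$ to obtain $u=0$.
\end{proof}

\section{A priori estimate}\label{sec:apriori}

For $w\in L^2(\R^d)$ we write $\tau_\eps w(x,v)=w(x+\eps v)$. Then
$\|\tau_\eps w\|_H=\|w\|_{L^2}$, and
\begin{equation}\label{eq:transl}
\|\tau_\eps w-w\|_H^2=\int\|w(\cdot+\eps v)-w\|_{L^2}^2\,G(v)\dd v
\longrightarrow0\qquad\text{as }\eps\to0,
\end{equation}
by continuity of translations and dominated convergence. Our space of test
functions is
\[
\V=\big\{\tau_\eps\phi+\theta\ :\ \phi\in C_c^\infty([0,T)\times\R^d),\
\theta\in C_c^\infty(Q_T)\big\}.
\]
We have $\na_v\tau_\eps\phi=\eps\,\tau_\eps\na_x\phi$ and
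$\Lambda_v\tau_\eps\phi=\eps^\alpha\tau_\eps\Lambda_x\phi$. Hence transport and
friction cancel in $P_\eps\tau_\eps\phi$, which leaves
\begin{equation}\label{eq:cancel}
P_\eps\tau_\eps\phi=\tau_\eps(\pa_t\phi-\Lambda_x\phi)+E\cdot\tau_\eps\na_x\phi .
\end{equation}
In particular, $\psi(t)$ and $P_\eps\psi(t)$ are bounded in $H$ for each
$\psi\in\V$. From now on, $C$ denotes constants that depend only on $d$, $\alpha$,
$T$ and $\|E\|_{W^{1,\infty}}$.

\begin{prop}\label{prop:est}
For all $\eps\in(0,1]$ and $\psi\in\V$,
\[
\sup_{0\le t<T}\|\psi(t)\|_H\le C\int_0^T\|P_\eps\psi(t)\|_H\dd t .
\]
\end{prop}

\begin{proof}
Let $F=G(v-a_\eps(t,x))$ if $\alpha<2$, and $F=G(v)$ if $\alpha=2$. Then
$C^{-1}G\le F\le CG$. Indeed, $|a_\eps|\le\|E\|_\infty$, and for $\alpha<2$ the
function $\log G$ is Lipschitz by Lemma~\ref{lem:G}(ii). Set
\[
n=\int\psi^2F\dd v,\qquad j=\eps^{1-\alpha}\int v\,\psi^2F\dd v .
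\]
The ratio $|v|/(1+|x|)$ is bounded on the support of $\psi$. Consequently
$\psi(t,x,\cdot)\in C_c^\infty(\R^d)$, the functions $n$ and $j$ are locally
Lipschitz, and Remark~\ref{rem:flux} applies to them. Since
$D_\eps\psi=P_\eps\psi-\eps^{-\alpha}K_{a_\eps}\psi$, we have almost everywhere
\begin{equation}\label{eq:balance}
\pa_tn+\na_x\cdot j=2\int F\psi\,P_\eps\psi\dd v+S,
\qquad
S=\int\big(\psi^2D_\eps F-2\eps^{-\alpha}F\psi\,K_{a_\eps}\psi\big)\dd v .
\end{equation}
We claim that $S\ge-Cn$.

If $\alpha<2$, then \eqref{eq:square} and Lemma~\ref{lem:G}(i) give
$2\int F\psi K_{a_\eps}\psi\dd v\le\int FK_{a_\eps}(\psi^2)\dd v=0$. The claim
follows because, by Lemma~\ref{lem:G}(ii) and the bound on $a_\eps$,
\[
|D_\eps F|=\big|\big(\eps^{\alpha-1}\pa_tE+(v\cdot\na_x)E\big)\cdot\na G(v-a_\eps)\big|\le CF .
\]
If $\alpha=2$, then $D_\eps F=0$ and $K_{a_\eps}=K_0+\eps E\cdot\na_v$. Using
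\eqref{eq:square} and Lemma~\ref{lem:G}(i) with $a=0$, and then Young's
inequality, we find
\[
S=\int\big(2\eps^{-2}|\na_v\psi|^2-2\eps^{-1}\psi\,E\cdot\na_v\psi\big)G\dd v
\ge-\tfrac12|E|^2n .
\]

We now integrate \eqref{eq:balance} over $(t,T)\times\R^d$, recalling that $\psi$
vanishes near time $T$. With $M=\sup_t\|\psi(t)\|_H<\infty$, we get
\[
\|\psi(t)\|_H^2\le CM\int_0^T\|P_\eps\psi(s)\|_H\dd s+C\int_t^T\|\psi(s)\|_H^2\dd s .
\]
Gronwall's lemma gives $M^2\le CM\int_0^T\|P_\eps\psi(s)\|_H\dd s$.
\end{proof}

\begin{cor}\label{cor:sol}
Problem \eqref{eq:kin} has a unique weak solution $f_\eps$. It satisfies
\eqref{eq:weak} for every $\psi\in\V$, and
$\|f_\eps\|_{L^\infty(0,T;H')}\le C\|f^{in}\|_{H'}$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:est}, the linear form
$P_\eps\psi\mapsto-\iint f^{in}\psi(0)\dd x\dd v$ is well defined on the subspace
$P_\eps\V$ of $L^1(0,T;H)$, and its norm is at most $C\|f^{in}\|_{H'}$. The
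Hahn-Banach theorem extends it to an element $f_\eps$ of $L^\infty(0,T;H')$ with
the same norm. This function lies in $L^2(Q_T)$ and satisfies \eqref{eq:weak} on
$\V\supset C_c^\infty(Q_T)$. It is thus a weak solution, and by
Proposition~\ref{prop:unique} there is no other.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Passage to the limit for $1\le\alpha\le2$}

By Corollary~\ref{cor:sol}, every sequence $\eps\to0$ has a subsequence along
which $f_\eps$ converges weak-$*$ in $L^\infty(0,T;H')$ to some $f$. Fix
$\phi\in C_c^\infty([0,T)\times\R^d)$ and $\theta\in C_c^\infty(Q_T)$, and let
$\psi_\eps=\tau_\eps\phi+\eps^\alpha\theta\in\V$. By \eqref{eq:cancel},
\[
P_\eps\psi_\eps=\tau_\eps(\pa_t\phi-\Lambda_x\phi)+E\cdot\tau_\eps\na_x\phi+K_{a_0}\theta
+\big[\eps^\alpha\pa_t\theta+\eps v\cdot\na_x\theta+(a_\eps-a_0)\cdot\na_v\theta\big].
\]
The bracket tends to zero uniformly and is supported in a fixed compact set. So
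\eqref{eq:transl} and dominated convergence in $t$ show that
$P_\eps\psi_\eps\to P_0\phi+K_{a_0}\theta$ strongly in $L^1(0,T;H)$. Likewise
$\psi_\eps(0)\to\phi(0)$ in $H$. Passing to the limit in \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:limit}
\iiint_{Q_T}f\,\big(P_0\phi+K_{a_0}\theta\big)\dd t\dd x\dd v
+\int\rho^{in}\,\phi(0,x)\dd x=0 .
\end{equation}

Take first $\theta=0$. Then \eqref{eq:limit} says that $\rho=\int f\dd v$, which
belongs to $L^\infty(0,T;L^2(\R^d))$, is a distributional solution of
\eqref{eq:macro}. By Proposition~\ref{prop:unique} it is the only one.

Take next $\phi=0$ and $\theta=\zeta(t,x)\vartheta(v)$, where $\zeta$ is an
arbitrary test function and $\vartheta$ runs through a countable subset of
$C_c^\infty(\R^d)$ which is dense in $\mathcal S$. For almost every $(t,x)$ we
find that $f(t,x,\cdot)\in L^1(\R^d)$ and
\[
\int f(t,x,v)\,K_{a_0(t,x)}\vartheta(v)\dd v=0
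\]
for all these $\vartheta$, and hence for all $\vartheta\in\mathcal S$. By
Lemma~\ref{lem:G}(i), $f=\rho\,G(v-a_0)$.

The limit does not depend on the subsequence, so the whole family converges. This
proves Theorem~\ref{thm:main}. \qed

\subsection{Remarks on the critical cases and on coercivity}

\begin{remark}
The case $\alpha=1$ differs from the others only through the value of $a_0$. For
$\alpha=2$ we did not translate the weight, because
$G(v-a)/G(v)=e^{a\cdot v-|a|^2/2}$ is unbounded when $a\neq0$. The two-sided
comparison between these Gaussians, which is invoked in Section~4.2 of the arXiv
version of \cite{AC}, therefore does not hold. The proof above does not use it.
\end{remark}

\begin{remark}
Coercivity gives a quantitative by-product in \cite{AC}: for $\alpha<2$, the
distance from $f_\eps$ to local equilibrium in $L^2(0,T;H')$ is
$O(\eps^{\alpha/2})$. That paper also discusses positivity and velocity regularity
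at fixed $\eps$. These statements are not part of the limit theorem, and we
neither use nor reprove them.
\end{remark}

\end{document}
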